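\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\ter}{\mathfrak{ter}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Arf}{Arf}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Locality of the Kervaire--Milnor invariant]
{Locality of the Kervaire--Milnor invariant\\ and the stable classification of spin $4$-manifolds}
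\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasprowski, Powell and Teichner proved that the tertiary bordism invariant of a spin $4$-manifold over a $2$-complex is computed by Kervaire--Milnor invariants of immersed spheres. We give a short proof of their theorem. Surgery on circles shows that the Kervaire--Milnor invariant of a fibre of the map to the $2$-complex depends only on the fibre as an abstract spin surface. There are at most two spin surfaces of each genus, so two examples finish the proof.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{stable diffeomorphism} between closed, oriented $4$-manifolds is an orientation preserving diffeomorphism between their connected sums with some numbers of copies of $S^2\times S^2$. Throughout, $4$-manifolds are smooth, compact and connected, and they may have boundary unless they are called closed.

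Kasprowski, Powell and Teichner~\cite{KPT} showed that one of the obstructions to a stable diffeomorphism of spin $4$-manifolds can be read off from the Kervaire--Milnor invariant $\tau$, a mod $2$ count of intersections between an immersed sphere and its Whitney discs. The purpose of this article is to give a simpler proof of their main theorem, which is Theorem~\ref{thm:main} below. We begin with its chief consequence, which takes less notation to state. We write $PD$ for Poincar\'e duality and identify $\pi_2(M)=H_2(\wt M;\Z)=H_2(M;\Z\pi)$, where $\pi=\pi_1(M)$.

\begin{thm}[{\cite[Theorem~1.2]{KPT}}]\label{thm:2dim}
Suppose that $B\pi$ is a finite $2$-complex. For a closed, spin $4$-manifold $M$ and a $2$-connected map $f\colon M\to B\pi$, the formula $\tau_{M,f}(\xi):=\tau(PD(f^*\xi))$ defines a $\Z\pi$-homomorphism $H^2(\pi;\Z\pi)\to\Z/2$. A closed, spin $4$-manifold $N$ is stably diffeomorphic to $M$ exactly when it has the same signature and admits a $2$-connected map $g\colon N\to B\pi$ with $\tau_{N,g}=\tau_{M,f}$.
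\end{thm}

\subsection{Review of Whitney discs and the Kervaire--Milnor invariant}\label{sec:review-tau}

The invariant $\tau$ goes back to Freedman--Kirby~\cite{FK}, Matsumoto~\cite{Mat}, Freedman--Quinn~\cite{FQ} and Stong~\cite{Stong}. We use it in the form given by Schneiderman and Teichner~\cite{ST}.

Let $X$ be a spin $4$-manifold with equivariant intersection form $\lambda$, and let $x\in\pi_2(X)$ satisfy $\lambda(x,x)=0$. After cusp homotopies, $x$ is represented by a generically immersed sphere $S$ with trivial normal bundle. Its self-intersection number $\mu\in\Z[\pi_1X]/\langle g-g^{-1}\rangle$ satisfies $\mu+\overline{\mu}=\lambda(x,x)$ by \cite[Theorem~5.2]{Wall}, and comparing coefficients gives $\mu=0$. So the double points of $S$ can be paired by a collection $\cW$ of generically immersed Whitney discs with disjointly embedded boundaries. We call $(S,\cW)$ a \emph{Whitney system} for $x$, and put
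\[\tau(S,\cW):=\sum_{W\in\cW}\big(|\mathring W\pitchfork S|+n(W)\big)\in\Z/2.\]
Here $n(W)$ is the normal Euler number of $W$ relative to the Whitney framing. Boundary twisting \cite[Section~1.3]{FQ} makes every $n(W)$ zero without changing the sum. Note that $\tau(S,\cW)$ is determined by an arbitrarily small neighbourhood of $S\cup\cW$.

The class $x$ is \emph{$\RP^2$-characteristic} if its mod $2$ intersection number with every map $\RP^2\to X$ is zero. The only theorem about $\tau$ that we shall use is that it is well-defined.

\begin{thm}[{\cite[Theorem~1]{ST}}]\label{thm:ST}
If $X$ is spin, $\lambda(x,x)=0$ and $x$ is $\RP^2$-characteristic, then $\tau(x):=\tau(S,\cW)$ is the same for all Whitney systems for $x$.
\end{thm}

The invariant of \cite{ST} lies in a quotient of $\Z[\pi_1X\times\pi_1X]$, and the version above is obtained by adding up the coefficients modulo $2$. The only relation that does not become trivial says that $x\cdot A=\langle w_2(X),A\rangle$ for spheres and projective planes $A$. Under our hypotheses both sides vanish, as one sees for spheres by composing with the collapse $\RP^2\to S^2$.

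\subsection{Review of spin bordism and the tertiary invariant}\label{sec:review-ter}

By Kreck's theorem \cite[Theorem~C]{Kreck}, two closed, spin $4$-manifolds with fundamental group $\pi$ are stably diffeomorphic precisely when, for some spin structures and some $2$-connected maps to $B\pi$, they agree in $\Omega_4^\spin(B\pi)$. This group is filtered by the Atiyah--Hirzebruch spectral sequence. Recall that $\Omega^\spin_3=0$, that $\Omega_4^\spin\cong\Z$ is detected by the signature, and that $\Omega_2^\spin\cong\Z/2$. We write $\Arf(\Sigma)\in\Z/2$ for the bordism class of a closed spin surface $\Sigma$.

If $c\colon M\to B\pi$ factors as $M\xrightarrow{f}K\xrightarrow{i}B\pi$ with $K$ a $2$-complex, then $[M,c]$ lies in the filtration step $F_{2,2}$. Its image
\[\ter(M)\in F_{2,2}/\Omega_4^\spin=E^\infty_{2,2}=H_2(\pi;\Z/2)/\im(d_2,d_3)\]
is the \emph{tertiary invariant}. The differential $d_2$ here is the map $\Sq_2\colon H_4(\pi;\Z/2)\to H_2(\pi;\Z/2)$ dual to $\Sq^2\colon H^2(\pi;\Z/2)\to H^4(\pi;\Z/2)$ \cite[Theorem~3.1.3]{Tei}.

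In the spectral sequence for $K$, the isomorphism $E^1_{2,2}=\Omega_4^\spin(K,K^{(1)})\cong C_2(K;\Omega_2^\spin)$ is given by taking the preimage of a regular value $p_e$ in each $2$-cell $e$. Thus $[M,f]$ determines the cycle
\begin{equation}\label{eq:a}
a(f):=\sum_e\Arf(f^{-1}(p_e))\,e\in H_2(K;\Z/2),
\end{equation}
which is independent of the $p_e$, and by naturality $i_*a(f)$ represents $\ter(M)$. See \cite[Lemma~2.5]{KLPT} for this standard description.

\subsection{Comparing the two invariants}

Let $\red_2$ denote the change of coefficients along the mod $2$ augmentation $\Z\pi\to\Z/2$.

\begin{thm}[{\cite[Theorem~1.5]{KPT}}]\label{thm:main}
Let $M$ be a closed, spin $4$-manifold, let $K$ be a $2$-complex, and let $M\xrightarrow{f}K\xrightarrow{i}B\pi$ be maps inducing isomorphisms of fundamental groups.
\begin{enumerate}[(i)]
\item\label{it:1} Every $\phi\in\ker\Sq^2\subseteq H^2(\pi;\Z/2)$ admits a class $\wh\phi\in H^2(K;\Z\pi)$ with $\red_2\wh\phi=i^*\phi$.
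\item\label{it:2} For any such $\wh\phi$, the class $PD(f^*\wh\phi)\in\pi_2(M)$ has vanishing self-intersection number and is $\RP^2$-characteristic.
\item\label{it:3} The value $\wh\tau_{M,f}(\phi):=\tau(PD(f^*\wh\phi))$ does not depend on $\wh\phi$, and $\wh\tau_{M,f}\colon\ker\Sq^2\to\Z/2$ is a homomorphism.
\item\label{it:4} The composite
\[\Hom(\ker\Sq^2,\Z/2)\xrightarrow{\cong}H_2(\pi;\Z/2)/\im\Sq_2\to H_2(\pi;\Z/2)/\im(d_2,d_3)\]
of the inverse of evaluation with the projection takes $\wh\tau_{M,f}$ to $\ter(M)$. Hence this image depends on $K$ and $f$ only through the homotopy class of $c=i\circ f$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:2dim} assuming Theorem~\ref{thm:main}]
Take $K=B\pi$ and let $i$ be the identity. Then $\Sq^2$, $d_2$ and $d_3$ vanish, so $\tau_{M,f}(\xi)=\langle\red_2\xi,\ter(M)\rangle$. This is $\Z\pi$-linear in $\xi$. By \eqref{it:1} the map $\red_2$ is onto, so $\tau_{M,f}$ and $\ter(M)$ determine one another. Since $\Omega_4^\spin(B\pi)=F_{2,2}$, a bordism class is determined by its signature and its tertiary invariant. Now apply Kreck's theorem. In doing so we may take the map from $M$ to be $f$, by composing both maps with a self-equivalence of $B\pi$.
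\end{proof}

The class $PD(f^*\wh\phi)$ is carried by a union $F$ of fibres of $f$, and the substance of Theorem~\ref{thm:main} is that its Kervaire--Milnor invariant equals $\Arf(F)$. The proof in \cite{KPT}, which builds on the case of $3$-manifold groups in \cite{KLPT}, computes both sides. It extends $\tau$ to surfaces, surgers $F$ to a sphere along immersed caps, and constructs Whitney discs for the resulting double points. This expresses $\tau$ through a quadratic form of Freedman--Kirby type. That form is then matched with the quadratic form of the spin structure, by choosing special caps and determining their Euler numbers and their intersections with $F$.

Our proof has no caps, and neither quadratic form is computed. We leave $F$ alone and do surgery on the $4$-manifold, along circles in nearby fibres. A Whitney system can be chosen to miss the circles, so $\tau$ does not change. Afterwards each component of $F$ has a simply-connected neighbourhood that depends only on its spin diffeomorphism type, so $\tau$ depends only on these types. As there are at most two types in each genus, it is then enough to know that $\tau$ is sometimes zero and sometimes not.

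Several ingredients are borrowed. From \cite{KPT} we keep the use of fibres to represent $PD(f^*\wh\phi)$, the argument with $\RP^\infty$ in Section~\ref{sec:proof}, and the deduction of Theorem~\ref{thm:2dim}. Surgery on circles in the fibres is used there to build an example \cite[Example~1.4]{KPT}. Proving a formula for an Arf invariant by an invariance argument and a check on examples is the strategy of \cite{FK}. The tubing along a Whitney arc in Section~\ref{sec:arf} is classical; see \cite{Mat} and \cite[Lemma~1]{Bohr}.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:local} contains the surgery argument and Section~\ref{sec:arf} the two examples. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{The Kervaire--Milnor invariant of a fibre}\label{sec:local}

Let $K$ be a $2$-complex with oriented cells. A \emph{marking} of $K$ is a subset $P$ consisting of finitely many points in each open $2$-cell. Let $u_P\in H^2(K;\Z/2)$ be the class of the cellular cochain $e\mapsto|P\cap e|$. We call $P$ \emph{even} if $u_P$ pulls back to zero under every map $\RP^2\to K$.

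\begin{definition}
An \emph{even fibre} in a spin $4$-manifold $X$ is a closed surface $F=f^{-1}(P)$ in the interior of $X$, where $P$ is an even marking of some $2$-complex $K$ and $f\colon X\to K$ is a map that is a smooth submersion near $F$.
\end{definition}

No condition is placed on $\pi_1(f)$. Each component $F_j$ of $F$ has a tubular neighbourhood $F_j\times D^2$ on which $f$ is the projection onto a small disc $D^2\subseteq K$ with $D^2\cap P=\{0\}$. The spin structure of $X$ restricts to a product spin structure on $F_j\times D^2$, and this makes $F_j$ a spin surface.

Suppose that each $F_j$ lifts to a surface $\wt F_j$ in the universal cover. For any choice of lifts and signs, we say that
\[x=\sum_j\pm[\wt F_j]\in H_2(\wt X;\Z)=\pi_2(X)\]
is \emph{carried by $F$}. Such a class has $\lambda(x,x)=0$, because it is also carried by a parallel copy of $F$ disjoint from $F$. It is $\RP^2$-characteristic, because its mod $2$ intersection number with $R\colon\RP^2\to X$ is $[F]\cdot[R]=\langle(f\circ R)^*u_P,[\RP^2]\rangle=0$. So $\tau(x)$ is defined.

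\begin{lemma}[Locality]\label{lem:local}
There is a function $t$, from spin diffeomorphism classes of closed, connected spin surfaces to $\Z/2$, such that
\[\tau(x)=\sum_jt(F_j)\]
whenever $x$ is carried by an even fibre with components $F_j$, in any spin $4$-manifold $X$.
\end{lemma}

\begin{proof}
\emph{Definition of $t$.}
Make the following choices once for one surface $\Sigma$ in each class. Take simple closed curves $\gamma_k$ that normally generate $\pi_1(\Sigma)$, and disjoint closed discs $\Delta_k\subseteq\mathring D^2\setminus\{0\}$ with centres $z_k$. Do surgery on $\Sigma\times D^2$ along the circles $\gamma_k\times\{z_k\}$, using tubular neighbourhoods contained in $\Sigma\times\Delta_k$. Of the two framings of each circle, use the one for which the spin structure extends over the new $D^2\times S^2$. The result is a simply-connected spin $4$-manifold $N_\Sigma$. It contains $\Sigma\times\{0\}$ with trivial normal bundle, so we can choose a Whitney system $(S_\Sigma,\cW_\Sigma)$ for $[\Sigma\times\{0\}]\in H_2(N_\Sigma;\Z)=\pi_2(N_\Sigma)$. Put
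\[t(\Sigma):=\tau(S_\Sigma,\cW_\Sigma).\]

\emph{Surgery on $X$.}
Given $F=f^{-1}(P)\subseteq X$ and $x$, do these surgeries in each of the disjoint neighbourhoods $F_j\times D^2$. We obtain a spin $4$-manifold $X'$ containing disjoint copies of the $N_{F_j}$. Let $X_0$ be the exterior of the surgery circles, so that
\[X\supseteq X_0\subseteq X'.\]
The map $f$ sends the boundary of each new $D^2\times S^2$ into a disc $\Delta_k\subseteq K\setminus P$, so it extends over $D^2\times S^2$ with values in that disc. The resulting map $X'\to K$ shows that $F$ is also an even fibre in $X'$.

Circles have codimension three, so $\pi_1(X_0)\to\pi_1(X)$ is an isomorphism and $\wt X_0\subseteq\wt X$. The sum $\sum\pm[\wt F_j]$ that defines $x$ therefore defines a class $x_0\in\pi_2(X_0)$ carried by $F$. Its image in $\pi_2(X)$ is $x$, and its image $x'\in\pi_2(X')$ is again carried by $F$. Choose a Whitney system for $x_0$ in $X_0$. It is a Whitney system both for $x$ in $X$ and for $x'$ in $X'$, so
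\[\tau(x)=\tau(x').\]

\emph{A second Whitney system in $X'$.}
The surface $F_j$ is homologous to $S_{F_j}$ inside the simply-connected submanifold $N_{F_j}$, and this homology lifts to the universal cover of $X'$. Hence $x'$ is the sum of the spheres $S_{F_j}$, suitably oriented and joined to the base point by suitable arcs. Tube the spheres together along these arcs, which by general position miss the Whitney discs and meet the spheres only at their ends. This creates no intersections, so the resulting sphere and $\bigcup_j\cW_{F_j}$ form a Whitney system for $x'$. Since the $N_{F_j}$ are disjoint, Theorem~\ref{thm:ST} for $X'$ gives $\tau(x')=\sum_jt(F_j)$.
\end{proof}

\section{The Arf invariant of a fibre}\label{sec:arf}

We need the classification of spin surfaces: \emph{two closed, connected spin surfaces with the same genus and the same Arf invariant are spin diffeomorphic}. Indeed, spin structures correspond naturally to quadratic refinements of the mod $2$ intersection form \cite{Johnson}, these are classified by rank and Arf invariant, and every automorphism of the intersection form is induced by an orientation preserving diffeomorphism.

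\begin{lemma}\label{lem:arf}
Every closed, connected spin surface $\Sigma$ has $t(\Sigma)=\Arf(\Sigma)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:local} to two examples. In both, $K$ is a disc whose interior is identified with $\R^2$, and $P=\{0\}$. This marking is even since $K$ is contractible.

\emph{An example with $t=0$.}
Let $H\subseteq\R^3$ be a handlebody of genus $g\geq0$, written as $\{h\leq0\}$ for a smooth function $h$ with regular value $0$. Let $X$ be a large ball in $\R^3\times\R$ and let $f(y,s)=(h(y),s)$. The fibre $A_g=\partial H\times\{0\}$ is framed by the outward normal of $H$ and $\partial/\partial s$, so it is a spin boundary. As $\pi_2(X)=0$, we get $t(A_g)=\tau(0)=0=\Arf(A_g)$.

\emph{An example with $t=1$.}
Plumb $S^2\times D^2$ to itself twice, with opposite signs. The result $V$ is a regular neighbourhood of an immersed sphere $S$ with two double points and $S\cdot S=0$. The group $\pi_1(V)$ is free, with a basis given by a Whitney circle and a double point loop. Push these two curves out to $\partial V$, the first along the collar that a Whitney disc would have, and attach $2$-handles to them. This gives a simply-connected $4$-manifold $Y$ with $H_2(Y;\Z)=\Z\cdot[S]$. Its intersection form is zero, so $Y$ is spin and $[S]$ is $\RP^2$-characteristic. The collar and the core of the first handle form a Whitney disc $W$ whose interior misses $S$. Changing the framing of that handle by one changes $n(W)$ by one, so we may choose the framing with $n(W)=1$. Then $\tau([S])=1$.

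Remove the two double points by adding a tube to $S$ along one Whitney arc, and then add $g-1$ trivial handles. For each $g\geq1$ this gives an embedded, connected, oriented surface $B_g$ of genus $g$ homologous to $S$. By the Pontryagin--Thom construction, $B_g$ is the transverse zero set of a section of a complex line bundle on $Y$. The first Chern class of this bundle, as an element of $H^2(Y;\Z)=\Hom(H_2(Y;\Z),\Z)$, is intersection with $B_g$, which is zero. So the bundle is trivial and the section is a map $Y\to\R^2$. This makes $B_g$ an even fibre carrying $[S]$, and $t(B_g)=\tau([S])=1$.

\emph{Conclusion.}
For $g\geq1$ the function $t$ distinguishes $A_g$ from $B_g$, so they are not spin diffeomorphic, and the classification forces $\Arf(B_g)=1$. Thus $t$ and $\Arf$ agree on all the $A_g$ and $B_g$. By the classification, and because $S^2$ has only one spin structure, there are no other closed, connected spin surfaces.
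\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Identify the fundamental groups of $M$ and $K$ with $\pi$ using $f$ and $i$. The image of $f$ meets only finitely many open cells, and after a homotopy $f$ is smooth over an open disc in each $2$-cell. Let $\wt f\colon\wt M\to\wt K$ be its equivariant lift.

Every cellular $2$-cochain on $K$ is a cocycle, and $\Z\pi\to\Z/2$ is onto. So $\red_2\colon H^2(K;\Z\pi)\to H^2(K;\Z/2)$ is onto, which proves \eqref{it:1}.

Now let $\phi\in\ker\Sq^2$ and let $\wh\phi$ be any lift of $i^*\phi$. For a point $\wt p$ in an open $2$-cell $\wt e$ of $\wt K$, let $\delta_{\wt p}\colon C_2(\wt K)\to\Z\pi$ be the equivariant cochain that is $1$ on $\wt e$ and vanishes on the cells outside its orbit. Expanding the values of a cochain as signed sums of group elements, we can represent $\wh\phi$ by
\[\sum_{p\in P}\epsilon_p\,\delta_{\wt p},\qquad\epsilon_p=\pm1,\]
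where $P$ is a marking of $K$ and $\wt p$ is a lift of $p$. Here we use one point for each summand. The points can be placed anywhere in their cells, so we take them to be distinct regular values of $f$. Reducing coefficients gives $u_P=i^*\phi$.

The marking $P$ is even. Indeed, for any $R\colon\RP^2\to K$ the map $i\circ R$ extends to $\RP^\infty$, since $B\pi$ is aspherical. The pullback of $\phi$ to the polynomial ring $H^*(\RP^\infty;\Z/2)$ has square zero, since $\phi^2=\Sq^2\phi=0$. So this pullback vanishes, and $R^*u_P=0$. Hence $F:=f^{-1}(P)$ is an even fibre.

As $f$ is an isomorphism on fundamental groups, $\wt f^{-1}(\wt p)$ projects diffeomorphically to $f^{-1}(p)$. The cochain $\delta_{\wt p}$ represents the Thom class of $p$ in $K$, with the coefficients trivialised near $p$ by the lift $\wt p$. It pulls back to the Thom class of $f^{-1}(p)$, with the coefficients trivialised by the lift $\wt f^{-1}(\wt p)$. Therefore
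\[PD(f^*\wh\phi)=\sum_{p\in P}\epsilon_p\,[\wt f^{-1}(\wt p)].\]
This class is carried by $F$. As noted before Lemma~\ref{lem:local}, it is then $\RP^2$-characteristic and has $\lambda=0$, and so $\mu=0$ by Section~\ref{sec:review-tau}. This proves \eqref{it:2}.

Finally, Lemmas~\ref{lem:local} and~\ref{lem:arf} together with \eqref{eq:a} give
\[\tau(PD(f^*\wh\phi))=\Arf(F)=\sum_{p\in P}\Arf(f^{-1}(p))=\langle u_P,a(f)\rangle=\langle\phi,i_*a(f)\rangle.\]
The right hand side does not involve $\wh\phi$ and is additive in $\phi$, which proves \eqref{it:3}. It also exhibits $\wh\tau_{M,f}$ as evaluation on $i_*a(f)$, a representative of $\ter(M)$. This proves \eqref{it:4}. \qed

\end{document}
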